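\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Fo}{F_{\rm out}}
\newcommand{\Fi}{F_{\rm in}}
\def\e{\epsilon}
\def\La{\Lambda}

\begin{document}

\begin{titlepage}
\begin{center}
{\bf\Large Global free field variables and exact scattering\\[4pt]
in cylindrically symmetric gravity}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip\bigskip
{\bf Abstract}
\end{center}
We consider cylindrical waves of a $G/K$ sigma model coupled to 2D dilaton
gravity, where $G/K$ is any symmetric space of noncompact type. Einstein gravity
with two polarizations is the case $SL(2,R)/SO(2)$. We prove that the radiation
field at either null infinity defines a canonical bijection from the reduced
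phase space onto the phase space of free fields, for smooth decaying data of
any size. Both directions of the map are given in closed form. The generating
matrix of the Yangian charges is an ordered exponential of the free field, and
the free field is recovered from the data on the axis by inverting one positive
Wiener--Hopf operator. This yields the exact classical $S$-matrix and a trace
formula for the deficit angle.

\bigskip\bigskip
\noindent PACS number(s): 04.20.Fy, 04.30.-w, 04.60.Kz
\end{titlepage}

In the presence of two commuting Killing vectors, vacuum gravity,
Einstein--Maxwell theory and many supergravities become integrable 2D field
theories \cite{bz,bm}. Each is a sigma model on a symmetric space $G/K$ coupled
to dilaton gravity,
\be
S=\int d^2x\sqrt{-g}\,\varphi\Big[R-\frac14
\tr(\La^{-1}\nabla^\mu\La\,\La^{-1}\nabla_\mu\La)\Big],
\label{action}
\ee
with $G/K=SL(2,R)/SO(2)$ in the vacuum case. For cylindrical waves one sets
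$\varphi=r$, writes the 2D metric as $e^{2\rho}(-dt^2+dr^2)$, and takes for $\La$
the matrix of Ernst potentials, which is regular on the axis. Then $\rho$ is
found by quadrature, and $\La$ obeys the Ernst equation
\be
\partial_v(r\La^{-1}\La_u)+\partial_u(r\La^{-1}\La_v)=0,
\qquad u=t-r,\quad v=t+r .
\label{ernst}
\ee
The symplectic form and the energy of the reduced theory are
\be
\Omega=\frac12\int_0^\infty\! r\tr\big[\delta(\La^{-1}\La_t\La^{-1})\wedge\delta\La\big]dr,
\quad
E=\frac14\int_0^\infty\! r\tr\big[(\La^{-1}\La_t)^2+(\La^{-1}\La_r)^2\big]dr,
\label{OE}
\ee
and the deficit angle at infinity is $2\pi(1-e^{-E/2})$.

Cruz, Mikovi\'c and Navarro-Salas \cite{cmn} argued that the vacuum model is
canonically equivalent to free fields, namely the coefficients of $r^{-1/2}$ in
$\La$ at null infinity. They assumed the asymptotic behaviour, gave the inverse
map as a formal series, and did not show that the map is one-to-one or onto.
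They expected an extension to other cosets, and asked how their fields are
related to the Yangian observables of Korotkin and Samtleben \cite{ks}. For one
polarization the equation is linear and the canonical description by null data
is known \cite{khb}.

Other work on the nonlinear theory has followed three lines. First, solutions
can be built from their values on the axis by Riemann--Hilbert factorization
\cite{he,bm,wood}. Varzugin \cite{var} developed this into an inverse scattering
scheme. He left open the smoothness of the scattering data, their recovery from
null infinity, and a formula for the deficit angle in terms of them. Second,
Fuchs and Reisenberger \cite{fr} expressed the axis values as an ordered
exponential, with an inverse square root kernel, of data on a finite null
segment; see also \cite{ns}. This is the closest precursor of eq.~(\ref{T})
below, but neither side of their map has free brackets. Third, decay and
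scattering of large radial wave maps have been proved by PDE methods
\cite{ctz,nahas}, and Penna \cite{penna} computed the tree-level $2\to2$
amplitudes of the vacuum model and a nonlocal conservation law for them.

In this letter we prove that the free field map is a global canonical bijection
for every noncompact coset, and we compute it and its inverse. This answers the
classical questions of \cite{cmn} and \cite{var} just listed, and gives the
scattering map for waves of any amplitude. To our knowledge these results are
new, also for $SL(2,R)/SO(2)$.

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a semisimple Lie algebra of real
matrices, with $\mathfrak k$ antisymmetric and $\mathfrak p$ symmetric. The field
$\La$ takes values in $N=\exp\mathfrak p\simeq G/K$. Every symmetric space of
noncompact type has this form. A solution means a smooth solution on the whole
$(t,r)$ plane which is even in $r$. Put $\jb x=(1+|x|^2)^{1/2}$ and
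$D_x=\jb x\partial_x$. Let $S^{-a}$ be the space of smooth functions on the line
with $|D_x^jf|\le C_j\jb x^{-a}$ for all $j$, or equivalently
$|f^{(j)}|\le C'_j\jb x^{-a-j}$. Fix
\[
\tfrac12<\alpha<1,\qquad \beta=\alpha-\tfrac12 ,
\]
and consider three spaces:
\begin{itemize}
\item $\Gamma$, the even Cauchy data at $t=0$ with $\La-1\in S^{-\alpha}$ and
$\La_t\in S^{-\alpha-1}$;
\item $\cal M$, the maps $M:R\to N$ with $M-1\in S^{-\alpha}$;
\item $\cal F$, the linear space of $\mathfrak p$-valued functions in $S^{-\beta}$.
\end{itemize}
The space $\Gamma$ contains all smooth data that are trivial for large $r$. A
family in one of these spaces is called smooth if its derivatives with respect
to the parameters obey the same bounds, locally uniformly. A diffeomorphism is a
bijection that preserves smooth families in both directions. All the estimates
below also hold, with the same proofs, for parameter derivatives.

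We need one functional. Let $H^2\subset L^2(R)$ be the Hardy space of matrix
functions holomorphic in the upper half plane, and $\Pi$ the orthogonal
projection onto it. For a Hermitian matrix function $m(k)$ with
$0<c\le m\le C$, the operator $Wq=\Pi(mq)$ on $H^2$ satisfies $c\le W\le C$. For
$\e>0$ define
\be
\Phi_\e[m]=\int|e|^2h\,dk-\int(\Pi eh)^\dagger\,W^{-1}(\Pi eh)\,dk,
\qquad h=m-1,\quad e=\frac1{1+i\e k}.
\label{Phi}
\ee
If $h\in L^1$ this also makes sense for $\e=0$, and $\Phi_\e\to\Phi_0$ by
dominated convergence. Our results are the following.

\medskip
\noindent(i) {\it For the solution with any data in $\Gamma$, the functions}
\be
M(t)=\La(t,0),\quad
\Fo(u)=\lim_{v\to\infty}\sqrt r\,(\La-1),\quad
\Fi(v)=\lim_{u\to-\infty}\sqrt r\,(\La-1)
\label{def}
\ee
{\it exist, and define diffeomorphisms of $\Gamma$ onto $\cal M$, $\cal F$ and
$\cal F$ respectively.}

\medskip
\noindent(ii) {\it The free fields are given in terms of $M$ by}
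\be
\Fo(u)=\frac1{\pi\sqrt2}\,\Phi_0\big[M(u+k^2)\big],\qquad
\Fi(v)=\frac1{\pi\sqrt2}\,\Phi_0\big[M(v-k^2)\big].
\label{F}
\ee
{\it Conversely, $M=T^\dagger T$ on the real line, where for ${\rm Im}\,w\ge0$}
\be
T(w)=\overrightarrow{\exp}\Big(-\!\int_{-\infty}^\infty\frac{\Fo'(u)\,du}{\sqrt{2(u-w)}}\Big)
=\overleftarrow{\exp}\Big(\int_{-\infty}^\infty\frac{\Fi'(v)\,dv}{\sqrt{2(w-v)}}\Big).
\label{T}
\ee
{\it The arrows point towards the factors with larger argument, the square roots
are principal, and real $w$ means $w+i0$.}

\medskip
\noindent(iii) {\it The maps are canonical. For $F=\Fo$ and for $F=\Fi$,}
\be
\Omega=\frac12\int\tr(\delta F'\wedge\delta F)\,dx,\qquad
E=\frac12\int\tr F'^2\,dx .
\label{free}
\ee

\noindent(iv) {\it If $T_\sigma$ is the matrix (\ref{T}) belonging to
$M^\sigma=\exp(\sigma\log M)$, then}
\be
E=\frac1\pi\int_0^1d\sigma\int_{-\infty}^\infty
\tr\big[\log M\;{\rm Im}(T_\sigma^{-1}T_\sigma')\big]dw .
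\label{trace}
\ee
Here and below Re and Im are taken entry by entry.

\medskip
The proof uses two published results. The first is global existence. Smooth
radial data for wave maps from $R^{1+2}$ into a compact Riemannian manifold have
a unique global smooth solution \cite{struwe}, and $N$ covers a compact manifold
\cite{borel}. By lifting and finite speed of propagation, all data in $\Gamma$
have a unique global solution. The second is loop group factorization
\cite[Thm.~8.1.1 and \S8.6]{ps}. Let $U$ be the compact group with Lie algebra
$\mathfrak k\oplus i\mathfrak p$, and $G_C$ its complexification. Every smooth
loop in $G_C$ is uniquely the product of a based loop in $U$ and a loop that
extends holomorphically to a map of the unit disc into $G_C$. The factors depend
smoothly on the loop.

We also use two elementary facts. Splitting the range of integration at
$|y|\sim|x|$, respectively $|y|\sim|w|$, gives
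\be
\int_x^\infty\frac{\jb y^{-\alpha}dy}{\sqrt{y-x}}\le C\jb x^{-\beta},\qquad
\int_{-\infty}^\infty\frac{\jb y^{-1-\beta}dy}{\sqrt{|y-w|}}\le C\jb w^{-1/2},
\label{elem}
\ee
for real $x$ and complex $w$. Next, suppose that the integrand $c(x,w)$ of an
ordered exponential obeys $\int|D_w^jc|\,dx\le C_j\jb w^{-a}$ for all $j$. Then
$D_w^j$ of the $n$th term of the Dyson series is at most
$n^j(\max_{i\le j}C_i)^n\jb w^{-na}/n!$. Hence the terms of order $n\ge l$ add up
to an element of $S^{-la}$.

We begin with the correspondence between solutions and axis values. It is
classical \cite{he,bm,wood}, and we derive the form that we need. Given a smooth
$M:R\to N$, consider the loop
\be
m(z)=M(w),\qquad w=t+\frac r2\Big(z+\frac1z\Big),\qquad |z|=1 .
\ee
Factorizing $m^{1/2}$ gives $m=Y^\dagger Y$, with $Y$ holomorphic and $G_C$-valued
in the disc and smooth in $(t,r,z)$ up to its boundary. The ratio of two such
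factors is unitary on the circle, so it is constant by reflection and
Liouville's theorem. We fix $Y$ by requiring $V=Y(0)$ to be positive. Since $m$
is real and $m(\bar z)=m(z)$, uniqueness gives $\overline{Y(\bar z)}=Y(z)$.
Therefore $\La=V^2$ is a real positive element of $G_C$, that is, $\La\in N$.
Also $\La(t,0)=M(t)$, and $\La$ is even in $r$ because $r\to-r$ amounts to
$z\to-z$.

Put $s=(1-z)/(1+z)$, so that $s^2=(w-v)/(w-u)$. For $r\neq0$ the derivatives at
fixed $w$ are
\[
L_u=\partial_u-\frac s{2r}\,z\partial_z,\qquad
L_v=\partial_v+\frac1{2rs}\,z\partial_z .
\]
They are real vector fields on $|z|=1$ and annihilate $m$, so $J=(L_uY)Y^{-1}$ is
anti-Hermitian there. The function $(1+z)J$ is holomorphic in the disc,
continuous up to the circle, and equal on it to $-z[(1+z)J]^\dagger$. It is
therefore a polynomial of degree at most one. Thus $J=Q+sP$, with $Q$
anti-Hermitian and $P$ Hermitian, both independent of $z$. At $z=0$ we get
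$Q+P=V_uV^{-1}$, whence $\La^{-1}\La_u=2V^{-1}PV$. The same argument applies to
$L_v$. For $Z=V^{-1}Y$ we obtain $Z|_{z=0}=1$, $m=Z^\dagger\La Z$ on the circle,
and
\be
L_uZ=\tfrac12(s-1)\La^{-1}\La_u\,Z,\qquad
L_vZ=\tfrac12(s^{-1}-1)\La^{-1}\La_v\,Z .
\label{lax}
\ee
Since $L_vs=L_us^{-1}=(s-s^{-1})/4r$, the compatibility condition of (\ref{lax})
is (\ref{ernst}) multiplied by $(s-s^{-1})/4r$. So $\La$ is a solution.

No other solution has the axis values $M$. Indeed, the difference $y$ of two of
them obeys $|y_{rr}+y_r/r-y_{tt}|\le C(|y|+|y_t|+|y_r|)$ on compact sets. The
integral $I(r)$ of $|y|^2+|y_t|^2+|y_r|^2$ over $|t|\le R-r$ then satisfies
$I'\le CI$, because the term $y_r/r$ and the boundary terms contribute with a
negative sign. As $I(0)=0$, we get $y=0$.

We now show that data in $\Gamma$ give $M\in\cal M$. Follow $Z$ along the curve
$t=0$, $r=w\sin\phi$, $z=\tan(\phi/2)$, $0\le\phi\le\pi/2$, on which $w$ is
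constant. By (\ref{lax}),
\be
\frac{dZ}{d\phi}=\frac r2\Big(\La^{-1}\La_t+\tan\frac\phi2\,\La^{-1}\La_r\Big)Z,
\qquad Z|_{\phi=0}=1 .
\ee
The curve ends at $z=1$, where $M(w)=Z^\dagger\La(0,w)Z$. As a function of $r$,
the coefficient lies in $S^{-\alpha}$ uniformly in $\phi$. Since
$\jb{w\sin\phi}\ge\jb w\sin\phi$, its $j$th derivative in $w$ is at most
$C\jb w^{-\alpha-j}(\sin\phi)^{-\alpha}$. This is integrable in $\phi$ because
$\alpha<1$. The Dyson series gives $Z|_{\phi=\pi/2}-1\in S^{-\alpha}$, so
$M\in\cal M$.

For the converse we need estimates that are uniform up to null infinity. They
come from the extremal property of the factorization, familiar from prediction
theory \cite{hl}. Let $m(k)=Y^\dagger Y$ on the real line, where now $Y$ and
$Y^{-1}$ are bounded and holomorphic in the upper half plane. We claim that
\be
Y(i/\e)^\dagger Y(i/\e)=1+\frac\e\pi\,\Phi_\e[m].
\label{ext}
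\ee
To see this, consider $A(q)=\int(e+q)^\dagger m\,(e+q)\,dk$ for $q\in H^2$. The
function $e$ is orthogonal to $H^2$, and $\int|e|^2dk=\pi/\e$. Completing the
square shows that the minimum of $A$, in the ordering of Hermitian matrices, is
$\pi/\e+\Phi_\e$, attained at $q=-W^{-1}\Pi eh$. On the other hand
$Y(e+q)=eY(i/\e)+\tilde q$, where $\tilde q=e\,(Y-Y(i/\e))+Yq$ runs over all of
$H^2$. So the minimum is also $(\pi/\e)Y(i/\e)^\dagger Y(i/\e)$, which proves
(\ref{ext}). The minimizer is $e+q=eY^{-1}Y(i/\e)$. Since $A$ is stationary
there,
\be
\delta\Phi_\e=Y(i/\e)^\dagger\Big(\int|e|^2\,(Y^\dagger)^{-1}\delta m\,Y^{-1}dk\Big)Y(i/\e).
\label{dPhi}
\ee

The substitution $s=i/\e k$ maps the upper half $k$-plane onto the unit
$z$-disc, with $k=i/\e$ going to $z=0$. Hence, for any $\e>0$,
\be
\La=1+\frac\e\pi\,\Phi_\e[M(w)],\qquad w=\frac{u+v\,\e^2k^2}{1+\e^2k^2}.
\label{sol}
\ee
The decisive choice is $\e^2=\jb u/\jb v$. With it one finds, at fixed $k$,
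\be
\begin{aligned}
D_uw&=|e|^2\,\frac{1+uw}{\jb u},&\qquad D_ue&=\frac{u}{2\jb u}\,e(e-1),\\
D_vw&=(1-|e|^2)\,\frac{1+vw}{\jb v},&\qquad D_ve&=-\frac{v}{2\jb v}\,e(e-1).
\end{aligned}
\label{tame}
\ee
Polynomials in $e$, $\bar e$, $u/\jb u$, $v/\jb v$, $1/\jb u$ and $1/\jb v$ are
bounded, and $D_u$, $D_v$ map them to such polynomials. It follows that every
iterated $D$-derivative of $w$ is $O(\jb w)$, of $e$ is $O(|e|)$, and of $\e$ is
$O(\e)$.

Let $M\in\cal M$, so that $0<c\le M\le C$. Then all $D$-derivatives of
$h=M(w)-1$ are $O(\jb w^{-\alpha})$. In particular those of $W$, and hence of
$W^{-1}$, are bounded in operator norm. By (\ref{Phi}), every $D$-derivative of
$\Phi_\e$ is at most $C\int|e|^2(\jb w^{-\alpha}+\jb w^{-2\alpha})dk$. The measure
$(\e/\pi)|e|^2dk$ is the uniform measure on $|z|=1$. Therefore
\be
|D_u^iD_v^j(\La-1)|\le C_{ij}\int_0^\pi\jb{t+r\cos\theta}^{-\alpha}d\theta
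\le C'_{ij}\,\jb v^{-1/2}\jb u^{-\beta}\qquad(v\ge|u|).
\label{main}
\ee
The last inequality is immediate if $v\le2$ or $u\ge v/2$. Otherwise write the
integral as $\int_u^v\jb w^{-\alpha}[(w-u)(v-w)]^{-1/2}dw$. The part $w\ge3v/4$ is
$O(\jb v^{-\alpha})$, and the rest is bounded by (\ref{elem}). At $t=0$,
(\ref{main}) says that the Cauchy data of $\La$ lie in $\Gamma$. Together with the
previous steps, this proves that $\Gamma\to\cal M$ is a diffeomorphism.

Now let $v\to\infty$ at fixed $u$. Then $e\to1$ and $w\to u+\jb uk^2$ for each
$k$. For large $v$ we have $\jb w\ge c_u|e|^2\jb k^2$, and so
$|e|^2\jb w^{-\alpha}\le C_u\jb k^{-2\alpha}$, which is integrable because
$\alpha>1/2$. Thus $|e|^2h$ converges in $L^1$ and $eh$ converges in $L^2$. The
operators $W$ converge strongly, and so do their inverses since $W\ge c$.
Finally $\e\sqrt r\to(\jb u/2)^{1/2}$. After rescaling $k$ by $\jb u^{1/2}$, we
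see that the limit $\Fo$ exists and is given by (\ref{F}). It is
$\mathfrak p$-valued, being also the limit of $\sqrt r\log\La$. The bounds
(\ref{main}) on $\sqrt v\,(\La-1)$ are uniform in $v$. Hence $\Fo\in\cal F$, and
by the Arzel\`a--Ascoli theorem the limit commutes with derivatives in $u$ and in
parameters.

To invert this map, take any $F\in\cal F$ and define $\Psi(u,w)$ by
\be
\partial_u\Psi=\frac{F'(u)}{\sqrt{2(u-w)}}\,\Psi,\qquad \Psi(+\infty,w)=1 .
\label{Psi}
\ee
By (\ref{elem}), $\Psi^{\pm1}=1+O(\jb w^{-1/2})$ uniformly in $u$. The function
$\Psi$ is holomorphic in $w\notin[u,\infty)$ and has continuous boundary values.
For real $w$, the coefficient in (\ref{Psi}) lies in $\mathfrak p$ when $u>w$ and
is anti-Hermitian when $u<w$. Consequently $\Psi(w,w)\in G$, and
\be
M_F(w):=\Psi(w,w)^\dagger\Psi(w,w)=\Psi(u,w\pm i0)^\dagger\,\Psi(u,w\pm i0)
\qquad(u\le w)
\label{MF}
\ee
takes values in $N$. We check three properties of $M_F$.

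First, $M_F\in\cal M$. In $\Psi(w,w)$ substitute $u=w+\jb w\kappa^2$, so that the
integrand becomes $(2\jb w)^{1/2}F'(u)\,d\kappa$. At fixed $\kappa$ we have
$D_wu=(1+uw)/\jb w$. As in (\ref{tame}), $D_w$ therefore preserves the bounds
$|F|\le C\jb u^{-\beta}$ and $|F'|\le C\jb u^{-1-\beta}$. By (\ref{elem}), the
Dyson terms of order $n\ge2$ add up to an element of $S^{-1}\subset S^{-\alpha}$.

In the linear term, the range $\kappa\le1/2$ has $\jb u$ comparable to $\jb w$
and contributes to $S^{-\alpha}$. On $\kappa\ge1/2$ we use
$F'd\kappa=dF/(2\jb w\kappa)$ and integrate by parts. The result and its
$D_w$-derivatives are bounded by
\[
C\jb w^{-1/2}\Big(\jb w^{-\beta}+\int_{1/2}^\infty\jb u^{-\beta}\frac{d\kappa}{\kappa^2}\Big)
\le C'\jb w^{-\alpha}.
\]
Here we used $\jb u\ge\jb w\,|\kappa^2+w/\jb w|$ and $\beta<1$. Thus
$\Psi(w,w)-1\in S^{-\alpha}$.

Second, the outgoing field of $M_F$ is $F$. For fixed $u$, the function
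$Y(k)=\Psi(u,u+k^2)$ and its inverse are bounded and holomorphic for
${\rm Im}\,k>0$. By (\ref{MF}), $Y^\dagger Y=M_F(u+k^2)$ for real $k$. At
$k=i/\e$ the coefficient in (\ref{Psi}) has $L^1$ norm $O(\e)$ on $(u,\infty)$,
and dominated convergence gives
\[
Y(i/\e)=1+\e F(u)/\sqrt2+o(\e).
\]
Inserting this in (\ref{ext}) and letting $\e\to0$, we find
$\Phi_0[M_F(u+k^2)]=\pi\sqrt2\,F(u)$, as required.

Third, if $F$ is the outgoing field of $M\in\cal M$, then $M_F=M$. Fix a real $w$
and $v>|w|$. Integrate the first equation of (\ref{lax}) from $u=v$, where $z=0$
and $Z=1$, down to $u=w$, where $z=-1$ and $M(w)=Z^\dagger\La Z$. On this segment
$s=[(v-w)/(u-w)]^{1/2}$. By (\ref{main}) the coefficient is at most
$C_w\jb u^{-1-\beta}(u-w)^{-1/2}$, uniformly in $v$. As $v\to\infty$ it tends
pointwise, and hence in $L^1$, to the coefficient in (\ref{Psi}). So
$Z\to\Psi(w,w)$ and $\La\to1$ at the end point, and $M(w)=M_F(w)$.

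Thus $M\mapsto\Fo$ is a diffeomorphism of $\cal M$ onto $\cal F$. The first
ordered exponential in (\ref{T}) is $T(w)=\Psi(-\infty,w)$, and (\ref{MF}) gives
$T^\dagger T=M$. The matrices $T^{\pm1}$ are holomorphic in the upper half plane,
continuous up to the boundary, and tend to $1$ at infinity. By reflection and
Liouville's theorem these properties determine $T$ from $M$.

Time reversal sends $M(w)$ to $M(-w)$, and therefore $T(w)$ to
$\overline{T(-\bar w)}$. The outgoing field of the reversed solution is
$\Fi(-u)$. Applying what we have proved to that solution gives the statements
about $\Fi$, including the second expression in (\ref{T}). This completes the
proof of (i) and (ii).

We turn to the symplectic form. The currents whose densities appear in
(\ref{OE}) are conserved, and their flux through $r=0$ vanishes. Apply Stokes'
theorem to the triangle bounded by $t=0$, $r=0$ and $v=R$. The contributions of
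$0\le r\le R$ to $\Omega$ and $E$ become
\be
\frac12\int_{-R}^Rr\tr\big[\delta(\La^{-1}\La_u\La^{-1})\wedge\delta\La\big]_{v=R}\,du,
\qquad
\frac12\int_{-R}^Rr\tr(\La^{-1}\La_u)^2\big|_{v=R}\,du .
\ee
By (\ref{main}) and its version for parameter derivatives, both integrands are
$O(\jb u^{-1-2\beta})$ uniformly in $R$. They converge pointwise to
$\tr(\delta\Fo'\wedge\delta\Fo)$ and $\tr\Fo'^2$. Dominated convergence gives
(\ref{free}) for $\Fo$; in particular nothing is lost at spacelike or timelike
infinity. Time reversal changes the sign of both sides of the formula for
$\Omega$ and preserves $E$, so (\ref{free}) also holds for $\Fi$. This proves
(iii).

For (iv), write $F=\Fo$ and let $\e\to0$ in (\ref{dPhi}), with
$Y(k)=\Psi(u,u+k^2)$. The contributions of $k$ and $-k$ are complex conjugate, and
$(\Psi^\dagger)^{-1}=\Psi M^{-1}$ by (\ref{MF}). Hence
\be
\delta F(u)=\frac1\pi\int_u^\infty{\rm Re}\big[\Psi M^{-1}\delta M\,\Psi^{-1}\big]
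\frac{dw}{\sqrt{2(w-u)}},
\label{dF}
\ee
where $\Psi=\Psi(u,w+i0)$. A shift of $w$ in $T(w)$ is equivalent to a shift of
the argument of $F$. Varying (\ref{Psi}) therefore gives
\[
T^{-1}T'=-\int_{-\infty}^\infty\Psi^{-1}F''\Psi\,\frac{du}{\sqrt{2(u-w-i0)}} .
\]
The integrand is real for $u>w$, while $(u-w-i0)^{-1/2}=i(w-u)^{-1/2}$ for $u<w$.
So
\be
{\rm Im}(T^{-1}T')=-\int_{-\infty}^w{\rm Re}\big[\Psi^{-1}F''\Psi\big]
\frac{du}{\sqrt{2(w-u)}} .
\label{ImT}
\ee
By (\ref{free}), $\delta E=-\int\tr(F''\delta F)\,du$. Insert (\ref{dF}) and
exchange the integrals, which converge absolutely by (\ref{elem}). Then
(\ref{ImT}) gives
\be
\delta E=\frac1\pi\int\tr\big[M^{-1}\delta M\;{\rm Im}(T^{-1}T')\big]dw .
\label{dE}
\ee
Integrating along the family $M^\sigma$, which starts at $E=0$, proves
(\ref{trace}). This is a formula for the deficit angle of the kind asked for in
\cite{var}. The right side of (\ref{dE}) has the form of Widom's expression for
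the variation of the Szeg\H o--Widom constant \cite{widom}, although we have not
used that result.

To see the free fields in their usual form, expand $F=\sum_aF_a\tau_a$ in a basis
of $\mathfrak p$ with $\tr\tau_a\tau_b=2\delta_{ab}$, and set
$X_a=F_a(t-r)+F_a(t+r)$. Then (\ref{free}) becomes
\be
\Omega=\sum_a\int_0^\infty\delta\dot X_a\wedge\delta X_a\,dr,\qquad
E=\frac12\sum_a\int_0^\infty(\dot X_a^2+X_a'^2)\,dr .
\ee
The cross terms in $\Omega$ are the $r$-derivative of
$\sum_a\delta F_a(t+r)\wedge\delta F_a(t-r)$, which vanishes at both ends. Time
translations shift the argument of $F$, so the Ernst flow is mapped to the flow
of $\dim\mathfrak p$ free massless scalars on the half line. Our results concern
the reduced phase space. The two further fields of \cite{cmn}, which give the
target space its Minkowskian signature, come from the embedding variables of the
parametrized theory \cite{kuchar,rt}, and we have nothing to add about them.

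The transpose of $T$ is the matrix $T_+$ of \cite{ks}, which is characterized by
the same factorization of $M$. Equation (\ref{T}) therefore expresses the
classical Yangian generators through free currents, and (\ref{F}) expresses the
free fields through the Yangian generators. This is the relation between the two
sets of observables that was sought in \cite{cmn}.

The two chiral fields used in \cite{cmn} are $\Fi$ and $\Fo$. By (i), each of them
alone is a complete set of coordinates. The $S$-matrix $\Fi\mapsto\Fo$ is a
symplectic, energy preserving diffeomorphism of $\cal F$. It is obtained exactly
in two steps: the second exponential in (\ref{T}) gives $M=T^\dagger T$, and the
first formula in (\ref{F}) gives $\Fo$. To first order, (\ref{T}) says that the
part of $\Fo$ holomorphic in the upper half plane is $i$ times that of $\Fi$,
which is the phase shift of the Bessel function $J_0$. The higher orders, whose
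leading term was computed in \cite{penna}, are encoded in the equality of the two
oppositely ordered exponentials.

All of these statements are classical. The fields $F$ can be quantized on Fock
space as in \cite{cmn}, but we have not constructed operators for $T$ or for the
$S$-matrix. It would be interesting to know whether a renormalized form of
(\ref{T}) represents the quantum algebra of \cite{ks}. Our proof uses the
positivity of $M$ and the presence of null infinity, so compact cosets and Gowdy
cosmologies are not covered.

\begin{thebibliography}{99}
\bibitem{bz} V.~A.~Belinskii and V.~E.~Zakharov, Sov. Phys. JETP 48 (1978) 985;
D.~Maison, Phys. Rev. Lett. 41 (1978) 521.
\bibitem{bm} P.~Breitenlohner and D.~Maison, Ann. Inst. H. Poincar\'e 46 (1987)
215; P.~Breitenlohner, D.~Maison and G.~Gibbons, Commun. Math. Phys. 120 (1988)
295.
\bibitem{cmn} J.~Cruz, A.~Mikovi\'c and J.~Navarro-Salas, Phys. Lett. B 437 (1998)
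273, gr-qc/9802067.
\bibitem{ks} D.~Korotkin and H.~Samtleben, Phys. Rev. Lett. 80 (1998) 14,
gr-qc/9705013; Nucl. Phys. B 527 (1998) 657, hep-th/9710210.
\bibitem{khb} I.~Kouletsis, P.~H\'aj\'{\i}\v cek and J.~Bi\v c\'ak, Phys. Rev. D 68
(2003) 104013, gr-qc/0308032.
\bibitem{he} I.~Hauser and F.~J.~Ernst, J. Math. Phys. 21 (1980) 1126; 32 (1991)
198.
\bibitem{wood} N.~M.~J.~Woodhouse, Class. Quantum Grav. 6 (1989) 933.
\bibitem{var} G.~G.~Varzugin, {\it The inverse scattering method for cylindrical
gravitational waves}, gr-qc/0001024.
\bibitem{fr} A.~Fuchs and M.~P.~Reisenberger, Class. Quantum Grav. 34 (2017)
185003, arXiv:1704.06992.
\bibitem{ns} M.~Niedermaier and H.~Samtleben, Nucl. Phys. B 579 (2000) 437,
hep-th/9912111.
\bibitem{ctz} D.~Christodoulou and A.~S.~Tahvildar-Zadeh, Duke Math. J. 71 (1993)
31.
\bibitem{nahas} J.~Nahas, arXiv:1012.0336; E.~Chiodaroli, J.~Krieger and
J.~L\"uhrmann, arXiv:1611.08557.
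\bibitem{penna} R.~F.~Penna, arXiv:2306.03150 and arXiv:2311.12939.
\bibitem{struwe} M.~Struwe, Calc. Var. Partial Differential Equations 16 (2003)
431.
\bibitem{borel} A.~Borel, Topology 2 (1963) 111.
\bibitem{ps} A.~Pressley and G.~Segal, {\it Loop Groups} (Oxford University Press,
1986).
\bibitem{hl} N.~Wiener and P.~Masani, Acta Math. 98 (1957) 111; H.~Helson and
D.~Lowdenslager, Acta Math. 99 (1958) 165.
\bibitem{widom} H.~Widom, Adv. Math. 13 (1974) 284; see also M.~Cafasso,
P.~Gavrylenko and O.~Lisovyy, arXiv:1712.08546.
\bibitem{kuchar} K.~Kucha\v r, Phys. Rev. D 4 (1971) 955.
\bibitem{rt} J.~D.~Romano and C.~G.~Torre, Phys. Rev. D 53 (1996) 5634.
\end{thebibliography}

\end{document}
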